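\documentclass[11pt,a4paper]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,microtype}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\dd}{\,\mathrm dx}
\newcommand{\ds}{\,\mathrm ds}
\newcommand{\dt}{\,\mathrm dt}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\Dt}{D_t}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\title{\bf Finite-energy data and instantaneous density bounds for the
two-dimensional compressible Navier--Stokes system with Navier-slip
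boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
For the two-dimensional barotropic compressible Navier--Stokes equations
with density-dependent bulk viscosity, large global strong solutions with
time-uniform bounds are obtained under every dissipative Navier slip law.
In particular, any nonnegative friction is allowed, whatever the curvature
of the boundary. For $\lambda=\rho^\beta$ with $\beta\ge1$ and
$P=\rho^\gamma$, the density at positive times is bounded in terms of the
mass and the energy alone if and only if $\gamma>\beta$. For $\beta>1$ the
bound is of order $t^{-1/(\gamma-\beta)}$ near $t=0$, and this rate is
optimal. Consequently, when $\gamma>\beta\ge1$, every finite-energy datum
generates a global weak solution that is regular for all $t>0$. In the
sublinear range $1/2<\beta<1$, $\gamma>2-\beta$, a global solution is
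constructed that is regular outside a compact set of times of dimension at
most $(1-\beta)/(\gamma-1)$. The large-time limits, including rigid
rotations in frictionless discs and annuli, are also determined.
\end{abstract}

\section{Introduction and main results}

In a smooth, bounded and connected domain $\Om\subset\mathbb R^2$, which
need not be simply connected, we study the system
\begin{equation}\label{eq:system}
\begin{cases}
 \rho_t+\diver(\rho u)=0,\\
 (\rho u)_t+\diver(\rho u\otimes u)+\nabla P
     =\mu\Delta u+\nabla((\mu+\lambda(\rho))\diver u),\\
 (\rho,\rho u)|_{t=0}=(\rho_0,m_0),
\end{cases}
\end{equation}
with $P=\rho^\gamma$, $\gamma>1$ and $\mu>0$. We use the notation
\[
\begin{gathered}
 \Dt=\partial_t+u\cdot\nabla,\qquad \dot u=\Dt u,\qquad d=\diver u,\qquad
 \omega=\curl u=\partial_2u_1-\partial_1u_2,\\
 h=2\mu+\lambda(\rho),\qquad F=hd-P,\qquad \sigma(t)=\min\{1,t\}.
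\end{gathered}
\]
The norm of $L^p(\Om)$ is $\|\cdot\|_p$, the mass is
$M=\int_\Om\rho_0\dd>0$, and $\bar\rho=M/|\Om|$. On $\partial\Om$, the
exterior normal is $n$, the tangent is $\tau=(n_2,-n_1)$, the curvature is
given by $\partial_\tau n=\kappa\tau$, and $u_\tau=u\cdot\tau$. With a
smooth friction coefficient $f$ and the strain tensor $D(u)$, the Navier
condition reads
\begin{equation}\label{eq:slip}
 u\cdot n=0,\qquad 2\mu D(u)n\cdot\tau+fu_\tau=0\qquad\hbox{on }\partial\Om.
\end{equation}
Its second part is the same as $\omega=-\alpha u_\tau$, where
$\alpha=f/\mu-2\kappa$. On the space $H^1_\tau$ of $H^1$ fields tangent to
$\partial\Om$, the viscous form is
\begin{equation}\label{eq:form}
\begin{aligned}
 a_\rho(v,w)&=\int_\Om\bigl(2\mu D(v):D(w)+\lambda(\rho)\diver v\diver w\bigr)\dd
       +\int_{\partial\Om}fv_\tau w_\tau\ds\\
 &=\int_\Om\bigl(h\diver v\diver w+\mu\curl v\curl w\bigr)\dd
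       +\mu\int_{\partial\Om}\alpha v_\tau w_\tau\ds.
\end{aligned}
\end{equation}
Let $a_*$ be this form with $\lambda$ replaced by zero. Throughout the paper,
the only condition on the friction is that it be dissipative:
\begin{equation}\label{eq:friction}
 a_*(v,v)\ge0\qquad\hbox{for all }v\in H^1_\tau.
\end{equation}
By \eqref{eq:form}, this holds if $f\ge0$, and also if $f\ge2\mu\kappa$.
We call $a_*$ \emph{definite} if $a_*(v,v)>0$ for $v\ne0$. When $f\ge0$,
a null field is a rigid motion, so $a_*$ is definite unless $f\equiv0$ and
$\Om$ is a disc or a concentric annulus. It is also definite when
$\alpha\ge0$ and $\alpha\not\equiv0$; see \cite[Section~2.1]{FJLL}.

The bulk viscosity satisfies
\begin{equation}\label{eq:coefficient}
 0\le\lambda\in C^1([0,\infty))\cap C^2((0,\infty)),\qquad
 |r\lambda'(r)|\le C_\lambda(1+\lambda(r)).
\end{equation}
For its primitive $\theta(r)=\int_1^rh(z)z^{-1}\,\mathrm dz$ we require
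\begin{equation}\label{eq:growth}
 \theta(r)\ge\frac r{\ell(r)}\quad(r\ge e),\qquad
 \int_e^\infty\frac{\mathrm dr}{r\,\ell(r)\log r}=\infty,
\end{equation}
where $\ell$ is nondecreasing and $1\le\ell(r)\le C\log r$. Examples are
$\lambda(r)=r^\beta$ with $\beta\ge1$ and $\lambda(r)=r/\log\log(e^e+r)$.
All constants may depend on $\Om,f,\mu,\gamma$ and on the bounds assumed
for $\lambda$.

\begin{theorem}\label{thm:strong}
Assume \eqref{eq:friction}--\eqref{eq:growth}. Let $q>2$,
$0\le\rho_0\in W^{1,q}$, $u_0\in H^1_\tau$ and $m_0=\rho_0u_0$. Then
\eqref{eq:system}--\eqref{eq:slip} has a unique global strong solution such
that, on every bounded time interval,
\begin{equation}\label{eq:class}
\begin{gathered}
 \rho\in C_tW^{1,q},\quad \rho_t\in L^\infty_tL^2,\quad
 u\in L^\infty_tH^1\cap L^2_tH^2\cap L_t^{(q+1)/q}W^{2,q},\\
 \sqrt t\,u\in L^2_tW^{2,q},\quad \sqrt t\,u_t\in L^2_tH^1,\quad
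 \sqrt\rho\,u_t\in L^2_tL^2,\quad \rho u,\sqrt\rho\,u\in C_tL^2.
\end{gathered}
\end{equation}
There is $C=C(M,\|\rho_0\|_\infty,\|u_0\|_{H^1})$ such that, for almost every
$t>0$,
\begin{equation}\label{eq:uniform}
 \|\rho\|_\infty+\|u\|_{H^1}+\sigma\|\sqrt\rho\,\dot u\|_2^2
 +\int_t^{t+1}\bigl(\|\sqrt\rho\,\dot u\|_2^2+\sigma\|\dot u\|_{H^1}^2\bigr)\ds\le C.
\end{equation}
If $a_*$ is definite, the integral may be taken over $(0,\infty)$.
\end{theorem}

The next theorem removes all assumptions on the data except finite energy.
Set
\[
 \cE(t)=\int_\Om\Bigl(\frac12\rho|u|^2+\frac{\rho^\gamma}{\gamma-1}\Bigr)\dd,
 \qquad \cD(t)=a_\rho(u,u).
\]
A \emph{finite-energy datum} has $0\le\rho_0\in L^\gamma$ and
$m_0\in\sqrt{\rho_0}\,L^2$. We denote by $\cE_0$ an upper bound for its
energy. A \emph{weak solution} has $u\in L^2_{\rm loc}([0,\infty);H^1_\tau)$,
and $\rho,\rho u$ weakly continuous in $L^\gamma$ and
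$L^{2\gamma/(\gamma+1)}$. It satisfies the renormalized continuity equation
up to the boundary, the inequality $\cE(t)+\int_0^t\cD\ds\le\cE(0)$ for almost
every $t$, and
\[
 \int_0^\infty\!\Bigl[\int_\Om\bigl(\rho u\cdot\phi_t+\rho u\otimes u:\nabla\phi
      +P\diver\phi\bigr)\dd-a_\rho(u,\phi)\Bigr]\dt+\int_\Om m_0\cdot\phi(0)\dd=0
\]
for all tangent $\phi\in C_c^\infty([0,\infty)\times\overline\Om)$. It is
\emph{regular} on an open set of times if, locally in that set,
\[
 \rho\in L^\infty_tL^\infty,\qquad u\in L^\infty_tW^{1,p}\ (p<\infty),\qquad
 F,\omega\in L^\infty_tH^1,\qquad \dot u\in L^2_tH^1.
\]

\begin{theorem}[Finite-energy data]\label{thm:energy}
Assume \eqref{eq:friction} and $\lambda(\rho)=\rho^\beta$, where
\[
 \hbox{\rm(i)}\ \ 1\le\beta<\gamma,\qquad\hbox{or}\qquad
 \hbox{\rm(ii)}\ \ \tfrac12<\beta<1,\ \ \gamma>2-\beta.
\]
For every finite-energy datum there are a global weak solution, a compact
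set $\cS\subset[0,\infty)$ and a time $T_*>0$ with the following properties.
The solution is regular on $(0,\infty)\setminus\cS$, and
\begin{equation}\label{eq:late}
 \|\rho\|_\infty+\|u\|_{H^1}+\|\sqrt\rho\,\dot u\|_2
   +\int_t^{t+1}\|\dot u\|_{H^1}^2\ds\le C(M,\cE_0,T_*)\quad
   \hbox{for a.e. }t\ge T_*.
\end{equation}

In case {\rm(i)}, $\cS=\{0\}$, every $T_*>0$ is admissible, and
\begin{equation}\label{eq:rate}
 \|\rho(t)\|_\infty\le C(M,\cE_0)\,\sigma(t)^{-s_0},\qquad t>0.
\end{equation}
Here $s_0=1/(\gamma-\beta)$ if $\beta>1$, and $s_0=s_0(M,\cE_0)$ if $\beta=1$.
The solutions of Theorem~\ref{thm:strong} obey the same bounds.

In case {\rm(ii)}, the upper box dimension of $\cS$ is at most
$(1-\beta)/(\gamma-1)<1$.
\end{theorem}

\begin{theorem}[Optimality]\label{thm:sharp}
Assume \eqref{eq:friction} and $\lambda(\rho)=\rho^\beta$, $\beta\ge1$. Fix
$t>0$ and $\cE_0>|\Om|\bar\rho^\gamma/(\gamma-1)$. The supremum of
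$\|\rho(t)\|_\infty$ over the strong solutions with smooth positive initial
density, $u_0=0$, mass $M$ and energy at most $\cE_0$ is infinite if
$\gamma\le\beta$. It is at least $((\gamma-\beta)t)^{-1/(\gamma-\beta)}$ if
$\gamma>\beta$.
\end{theorem}

\begin{theorem}[Large-time behavior]\label{thm:longtime}
If $a_*$ is definite, the solutions of Theorem~\ref{thm:strong} (with
$T_*=1$) and of Theorem~\ref{thm:energy} satisfy, for $p<\infty$ and almost
every $t\ge T_*$,
\begin{equation}\label{eq:decay}
 \|\rho-\bar\rho\|_p+\|u\|_{W^{1,p}}+\|\sqrt\rho\,\dot u\|_2
   +\int_t^\infty\|\dot u\|_{H^1}^2\ds\le C_pe^{-c_p(t-T_*)}.
\end{equation}
If $f\equiv0$ and $\Om$ is a disc or an annulus centered at the origin, the
solution of Theorem~\ref{thm:strong} satisfies
\[
 \|\rho(t)-\rho_\infty\|_p+\|u(t)-\varpi x^\perp\|_\infty\to0,\qquad
 \frac\gamma{\gamma-1}\rho_\infty^{\gamma-1}
     =\Bigl(\frac{\varpi^2|x|^2}2+c_\infty\Bigr)_+,
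\]
as $t\to\infty$. Here $x^\perp=(x_2,-x_1)$, and the constants
$\varpi,c_\infty$ are uniquely determined by the mass and the angular
momentum.
\end{theorem}

\begin{remark}[Comparison with earlier results]
Large strong solutions for $\lambda=\rho^\beta$ were constructed by Vaigant
and Kazhikhov~\cite{VK} for $\beta>3$, and by Huang and Li~\cite{HL} and Fan,
Li, and Li~\cite{FLL} for $\beta>4/3$. The closest work is that of Fan, Jiang,
Li, and L\"u~\cite{FJLL}. They proved Theorem~\ref{thm:strong} when
$f\ge2\mu\kappa$, $f\not\equiv2\mu\kappa$ and
$\theta(r)\ge cr\log^ar$ with $a>1/2$. They left open general $f\ge0$, and did
not obtain time-uniform bounds for $f\equiv2\mu\kappa$. In the absence of a
boundary, $\beta=1$ was reached by Li, Liang, and Ye~\cite{LLY} and by Fan,
Huang, and Lei~\cite{FHL}. Growth conditions of the type \eqref{eq:growth}
appear in the work of Lei and Song~\cite{LS} on heat-conducting flow in the
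plane.

In all these results, and in the weak theories of \cite{Pe,LY}, the initial
density is bounded and the estimates depend on its supremum. The main new
points here are that mass and energy suffice, exactly when $\gamma>\beta$,
and that no relation between friction and curvature is needed. Case (ii) of
Theorem~\ref{thm:energy} is a counterpart of Leray's structure
theorem~\cite{Le} for sublinear powers. We know of no earlier regularity
result for large nonsymmetric data in that range.
\end{remark}

\begin{remark}[Method]
We follow the instantaneous maximum of the density, which can decrease,
instead of its running maximum. It is combined with the velocity energies
in one function $Z$, which satisfies a differential inequality whose
constants see only $M$ and $\cE_0$ (Proposition~\ref{prop:main}). The pressure
enters this inequality as a damping term.

From \cite{FJLL} we take the elliptic and commutator estimates, the
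corrected acceleration, and the construction of strong solutions from a
priori bounds. The flux and acceleration estimates go back to \cite{VK,Ho},
and their logarithmic use to \cite{De,Pe,HL}. A flux energy containing
$\int P^2/h$ is used in \cite{FHL}, and density moments controlled by a small
power of the maximum in \cite{LLY}. Section~\ref{sec:limit} builds on the
compactness method of Lions~\cite{Li} and uses a logarithmic functional in
the manner of \cite{CD}.
\end{remark}

\begin{remark}[Cases not covered]
We do not decide whether $\cS=\{0\}$ when $\beta<1$, so global strong
solvability for sublinear powers remains open. We do not prove uniqueness
for finite-energy data, or regularity of weak solutions other than those
constructed here. For $\beta=1$, the exponent in \eqref{eq:rate} is not shown
to be optimal.
\end{remark}

\section{A priori estimates}\label{sec:apriori}

A \emph{positive solution} on $[0,S]$ has $\rho>0$, $\rho,u\in C_tH^2$,
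$u\in L^2_tH^3$ and $u_t\in L^\infty_tL^2\cap L^2_tH^1$. The energy identities
below are valid in this class; see \cite[Section~3.2]{FJLL}. In this section
we assume \eqref{eq:friction}, \eqref{eq:coefficient} and only
\begin{equation}\label{eq:weakgrowth}
 \theta(r)\ge cr^{\beta_0}\quad(r\ge e)\qquad\hbox{for some }\beta_0>\tfrac12.
\end{equation}
The constants depend on the solution only through $M$ and $\cE_0$. The
exponent $N\ge1$ is fixed but may be enlarged finitely many times. By
\eqref{eq:coefficient}, $h$ has comparable values on $[r/2,r]$ and grows at
most polynomially. Hence, for some $b\ge1$,
\begin{equation}\label{eq:hbounds}
 h(r)\le C(1+\theta(r)_+)\le C(1+r)^b,\qquad r\le C(1+\theta(r)_+)^2.
\end{equation}
With $\nabla^\perp=(\partial_2,-\partial_1)$, the equations give
\begin{equation}\label{eq:basic}
 \rho\dot u=\nabla F+\mu\nabla^\perp\omega,\qquad
 \Dt\theta(\rho)+P=-F,\qquad \cE'+\cD=0.
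\end{equation}
In particular $\int_0^S\cD\dt\le\cE_0$.

Extend $n$ smoothly to $\overline\Om$. Since $\dot u\cdot n=-\kappa u_\tau^2$
on $\partial\Om$, the field
\[
 v=\dot u+u^\sharp,\qquad u^\sharp=\bigl((u\cdot\nabla)n\cdot u\bigr)n,
\]
is tangent. With a large constant $K_0$, put
\begin{equation}\label{eq:quantities}
\begin{gathered}
 R(t)=\max\{e,\|\rho(t)\|_\infty\},\qquad
 \Gamma=\int_\Om\frac{P^2}h\dd,\qquad
 y=\int_\Om\rho|\dot u|^2\dd,\qquad z=\int_\Om\rho|v|^2\dd,\\
 E=K_0+\cD-2\int_\Om Pd\dd+K_0\Gamma,\qquad H=z+E^2.
\end{gathered}
\end{equation}

\begin{proposition}\label{prop:main}
There are $N\ge1$ and $\delta>0$ such that the functions
\[
 Y=e+\theta(R)+\delta\log E,\qquad
 Z=\bigl(Y^{2N+1}+\log H\bigr)^{1/(2N+1)},\qquad
 X=\max\{R,\theta^{-1}(Z/2)\}
\]
satisfy, for almost every $t$,
\begin{equation}\label{eq:Z}
 Z'+cX^\gamma\le CX\log X\,(1+\cD+\Gamma).
\end{equation}
\end{proposition}

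A bound for $Z$ bounds both $R$ and $H$. By \eqref{eq:hbounds},
\begin{equation}\label{eq:XZ}
 Z/2\le\theta(X)\le Z,\qquad cZ^{1/b}\le X\le CZ^2.
\end{equation}

\subsection{Elliptic estimates}

For a vector field $g$, let $Qg$ be the mean-zero function with
$\int_\Om(\nabla Qg+g)\cdot\nabla\phi\dd=0$ for all $\phi\in H^1$. Set
\[
 \mathfrak C(u,g)=u\cdot\nabla Qg-Q\diver(g\otimes u),\qquad
 B=Q(\nabla^\perp\omega).
\]
Neumann regularity gives $\|Qg\|_{W^{1,p}}\le C_p\|g\|_p$ for $1<p<\infty$.
The following estimates are proved in \cite[Sections~2.1--2.2]{FJLL}, and the
proofs make no use of the sign of $\alpha$:
\begin{align}
 \|u\|_{W^{1,p}}&\le C_p(\|d\|_p+\|\omega\|_p+\|u\|_2),&&2\le p<\infty,\label{eq:hodge}\\
 \|\nabla F\|_p+\|\nabla\omega\|_p&\le C_p(\|\rho\dot u\|_p+\|u\|_{W^{1,p}}),&&2\le p<\infty,\label{eq:fluxell}\\
 \|\mathfrak C(u,g)\|_p&\le C_p\|\nabla u\|_2\|g\|_p,\qquad
 \|B\|_p\le C_p\|u\|_{H^1},&&2<p<\infty.\label{eq:comm}
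\end{align}
We also need low exponents. If $\partial_n\phi=0$, then
\[
 \int_\Om Q\diver(g\otimes u)\,\Delta\phi\dd=-\int_\Om g\otimes u:D^2\phi\dd.
\]
By duality, $\|Q\diver(g\otimes u)\|_p\le C_p\|g\otimes u\|_p$. Hence, for a
scalar function $\varrho$,
\begin{equation}\label{eq:commlow}
 \|\mathfrak C(u,\varrho u)\|_p\le C_{p,p_1}\|\varrho\|_{p_1}\|u\|_{H^1}^2,
 \qquad 1\le p<p_1\le\infty.
\end{equation}

\begin{lemma}[Weighted Korn inequality]\label{lem:korn}
For $w\in H^1_\tau$,
\begin{equation}\label{eq:korn}
 \|w\|_{H^1}^2\le C\Bigl(a_*(w,w)+\int_\Om\rho|w|^2\dd\Bigr).
\end{equation}
If $a_*$ is definite, the last integral may be omitted.
\end{lemma}
\begin{proof}
The Korn and trace inequalities give
$\|w\|_{H^1}^2\le C(a_*(w,w)+\|w\|_2^2)$. Suppose that $\|w_j\|_2=1$ and
$a_*(w_j,w_j)+\int\rho_j|w_j|^2\dd\to0$, where the $\rho_j$ have mass $M$ and
are bounded in $L^\gamma$. Along a subsequence, $w_j\to w\ne0$ weakly in $H^1$
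and strongly in every $L^p$, $p<\infty$, and $\rho_j\rightharpoonup\rho$. Then
$a_*(w,w)=0$ and $\int\rho|w|^2\dd=0$. By \eqref{eq:friction},
$a_*(w,\cdot)=0$, so $w$ solves a Lam\'e system with constant coefficients and
is analytic. It vanishes on a set of positive measure, which is a
contradiction. If $a_*$ is definite, $a_*(w,w)=0$ is already impossible.
\end{proof}

It follows that $\|u\|_{H^1}^2+\int hd^2\dd\le C(1+\cD)$. Moreover
$\int\rho|u^\sharp|^2\dd\le C\|\rho\|_\gamma\|u\|_{H^1}^4$. Thus, for $K_0$ large,
\begin{equation}\label{eq:compare}
 e\le E\asymp1+\cD+\Gamma,\qquad
 \|u\|_{H^1}^2+\int_\Om\frac{F^2}h\dd\le CE,\qquad H\asymp y+E^2.
\end{equation}
The set $\{\rho\le2\bar\rho\}$ has measure at least $|\Om|/2$, and $h\le C$
there. Poincar\'e's inequality relative to this set, \eqref{eq:hodge},
\eqref{eq:fluxell} and Ladyzhenskaya's inequality give
\begin{equation}\label{eq:low}
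\begin{gathered}
 \|F\|_2^2\le CR^bE,\qquad \|F\|_{H^1}^2+\|\omega\|_{H^1}^2\le CRH,\\
 \|F\|_4^4+\|P\|_4^4+\|u\|_{W^{1,4}}^4\le CR^NEH.
\end{gathered}
\end{equation}

\subsection{Density moments}

Fix $k\ge4$ and write $|g|_k=(\int_\Om\rho|g|^k\dd)^{1/k}$. Define
\[
 \psi=Q(\rho u),\qquad \varphi=(\theta(\rho)-\psi)_+,\qquad
 \cN=(1+|\varphi|_k^k)^{1/k},\qquad \cG=\mu B+\mathfrak C(u,\rho u).
\]

\begin{lemma}\label{lem:moment}
One has $\cN\asymp1+|\theta(\rho)_+|_k$ and $|\psi|_k\le C\cN^{1/(2\beta_0)}$,
where we may take $\beta_0\le1$. Furthermore,
\begin{align}
 \cN^{k-1}\cN'+\int_\Om\rho P\varphi^{k-1}\dd
   &\le C\cD\cN^k+C\int_\Om\rho\varphi^{k-1}(1+|\cG|)\dd,\label{eq:moment1}\\
 \cN'+\cN^{1-k}\int_\Om\rho P\varphi^{k-1}\dd
   &\le C\sqrt{\log R}\,(1+\cD)(\cN+|\rho|_k).\label{eq:moment2}
\end{align}
\end{lemma}
\begin{proof}
Let $p=1+k/2$. The kinetic energy gives
$\|\psi\|_{2p}\le C\|\rho u\|_{2p/(p+1)}\le C\|\rho\|_p^{1/2}$. Therefore
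\[
 |\psi|_k^k\le\|\rho\|_p\|\psi\|_{2p}^k\le C\int_\Om\rho^{1+k/2}\dd,
 \qquad
 |\psi|_k\le C(1+|\theta(\rho)_+|_k)^{1/(2\beta_0)}.
\]
Since $2\beta_0>1$ and $|\varphi-\theta(\rho)_+|\le|\psi|$, the first two
assertions follow.

Apply $Q$ to the momentum equation and use \eqref{eq:basic}. With $\bar F$ the
mean of $F$, this gives
\[
 \Dt(\theta(\rho)-\psi)+P=-\bar F-\cG.
\]
By \eqref{eq:hbounds}, $\int\lambda(\rho)\dd\le C\cN$. As $\int d\dd=0$ and
$\int\lambda d^2\dd\le\cD$, we obtain
$|\bar F|\le C+C\sqrt{\cN\cD}\le C+C\cN\cD$. Multiplication by
$\rho\varphi^{k-1}$ proves \eqref{eq:moment1}.

Take $\eps=1/\log R$. From $\|u\|_p\le C\sqrt p\,\|u\|_{H^1}$ and
$\|\rho\|_{k+1}\ge c$,
\[
 \|\rho u\|_{k+1}\le\|\rho\|_{(k+1)(1+\eps)}\|u\|_{(k+1)(1+1/\eps)}
   \le C\sqrt{\log R}\,\|\rho\|_{k+1}\|u\|_{H^1}.
\]
Hence, by \eqref{eq:comm},
\[
 |\cG|_k\le\|\rho\|_{k+1}^{1/k}\|\cG\|_{k+1}\le C\sqrt{\log R}\,(1+\cD)|\rho|_k.
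\]
H\"older's inequality in \eqref{eq:moment1} gives \eqref{eq:moment2}.
\end{proof}

\subsection{Logarithmic energy and acceleration}

Set
\[
 \Lambda=\frac HE,\qquad V=\frac{\|\dot u\|_{H^1}^2}H.
\]
Since $H\ge E^2$, we have $e\le\sqrt H\le\Lambda\le H$.

\begin{lemma}\label{lem:energy}
For almost every $t$,
\begin{align}
 (\log E)'+\Lambda&\le C(\|F\|_\infty+R^\gamma+E),\label{eq:E1}\\
 E'+cH&\le CR^NE^2,\label{eq:E2}\\
 H'+c\|\dot u\|_{H^1}^2&\le CR^NEH.\label{eq:E3}
\end{align}
\end{lemma}
\begin{proof}
By \eqref{eq:form},
\[
 E=K_0+\int_\Om\Bigl(\frac{F^2+(K_0-1)P^2}h+\mu\omega^2\Bigr)\dd
     +\mu\int_{\partial\Om}\alpha u_\tau^2\ds.
\]
Multiplying the first equation of \eqref{eq:basic} by $\dot u$ gives
\[
 y=-\int_\Om(F\diver\dot u+\mu\omega\curl\dot u)\dd
   -\int_{\partial\Om}\bigl(\kappa Fu_\tau^2
     +\mu\alpha u_\tau(\partial_tu_\tau+u_\tau\partial_\tau u_\tau)\bigr)\ds.
\]
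We insert
\[
 \diver\dot u=\Dt\frac{F+P}h+\operatorname{tr}(\nabla u)^2,\qquad
 \curl\dot u=\Dt\omega+\omega d,
\]
and use $|\Dt h|\le Ch|d|$, $\Dt P=-\gamma Pd$ and $|d|\le C(|F|+P)$. After an
integration by parts along $\partial\Om$ in the cubic term, we find
\[
 E'+2y\le C\int_\Om(|F|+P)\Bigl(|\nabla u|^2+\frac{F^2+P^2}h\Bigr)\dd
     +C\int_{\partial\Om}(|F||u|^2+|u|^3)\ds.
\]
By \eqref{eq:compare} and the trace inequality, the right-hand side is at most
$C(\|F\|_\infty+R^\gamma+\sqrt E)E$. Since $H\le2y+CE^2$, this proves
\eqref{eq:E1}. H\"older's inequality with exponents $(4,4,2)$ and
\eqref{eq:low} bound the same expression by $CR^NE\sqrt H$, which proves
\eqref{eq:E2}.

For \eqref{eq:E3} we use the stress identities of \cite[Section~2.4]{FJLL}.
Let $J=\bigl(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\bigr)$ and
$\mathsf S=FI+\mu\omega J$. Applying $\Dt+d$ to $\rho\dot u=\diver\mathsf S$
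gives $\rho\Dt\dot u=\diver\Sigma$, where
\[
\begin{gathered}
 \Sigma=\Dt\mathsf S+d\,\mathsf S-\mathsf S(\nabla u)^{\mathsf T}
    =h(\diver\dot u)I+\mu(\curl\dot u)J+\mathsf R,\\
 |\mathsf R|\le C(h|\nabla u|^2+P|\nabla u|).
\end{gathered}
\]
On the boundary,
\[
 \Sigma n\cdot\tau=\mu\Dt\omega+\mu\omega\partial_\tau u_\tau+\kappa Fu_\tau,
 \qquad \Dt\omega=-\alpha v_\tau-(\partial_\tau\alpha)u_\tau^2.
\]
Testing by $v$ and keeping the term $\mu\alpha v_\tau^2$ inside the viscous
form, we get
\[
\begin{aligned}
 \tfrac12z'+a_\rho(v,v)={}&\int_\Om\bigl(h\diver u^\sharp\diver v
   +\mu\curl u^\sharp\curl v-\mathsf R:\nabla v+\rho\Dt u^\sharp\cdot v\bigr)\dd\\
 &+\int_{\partial\Om}\Bigl(\kappa Fu_\tau-\mu(\partial_\tau\alpha)u_\tau^2
     -\frac\mu2\alpha\,\partial_\tau|u|^2\Bigr)v_\tau\ds.
\end{aligned}
\]
Here $\|u^\sharp\|_{H^1}+\||u|^2\|_{H^1}\le C\|u\|_{W^{1,4}}^2$ and
$|\Dt u^\sharp|\le C(|u||\dot u|+|u|^3)$. The last boundary term is estimated by
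the duality between $H^{-1/2}(\partial\Om)$ and $H^{1/2}(\partial\Om)$, and the
other two by the trace inequality. With \eqref{eq:low}, this gives
\begin{equation}\label{eq:z}
 \tfrac12z'+a_\rho(v,v)\le CR^N\bigl(\|u\|_{W^{1,4}}^2+\|u\|_{H^1}\sqrt H\bigr)\|v\|_{H^1}.
\end{equation}
The bracket is at most $CR^N\sqrt{EH}$, and so is $\|u^\sharp\|_{H^1}$. By
\eqref{eq:korn}, $z'+c\|\dot u\|_{H^1}^2\le CR^NEH$. Finally, \eqref{eq:E2} gives
$(E^2)'\le CR^NE^3\le CR^NEH$. Adding proves \eqref{eq:E3}.
\end{proof}

\subsection{Density upper bound}

\begin{lemma}[Supremum of the flux]\label{lem:flux}
For all $K\ge1$ and $\eps>0$,
\begin{equation}\label{eq:Fsup}
 \|F\|_\infty\le\eps\Bigl(\Lambda+\frac VK\Bigr)+\frac C\eps RE\log(RK\log H).
\end{equation}
\end{lemma}
\begin{proof}
Let $W=V+\Lambda\ge e$, $p=4+\log W$ and $\vartheta=\frac12+\frac1{p-2}$. Then
\[
 \|\rho\dot u\|_4\le\|\rho\dot u\|_2^{1-\vartheta}\|\rho\dot u\|_p^\vartheta
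   \le CR\sqrt H\,(pW)^{\vartheta/2}\le CR\sqrt H\,W^{1/4}\sqrt{\log W}.
\]
By \eqref{eq:fluxell} and \eqref{eq:low},
$\|F\|_{W^{1,4}}\le CR^N\sqrt H\,W^{1/4}\sqrt{\log W}$. Extend $F$ to the plane
and split it at frequencies $1\le k_1\le k_2$. Bernstein's inequalities give,
as in \cite{BW},
\[
 \|F\|_\infty\le C\Bigl(k_1\|F\|_2+\|F\|_{H^1}\sqrt{1+\log(k_2/k_1)}
        +k_2^{-1/2}\|F\|_{W^{1,4}}\Bigr).
\]
Choose $k_1=\max\{1,R^{-b/2}\Lambda^{1/2}\}$ and $k_2=R^{2N}W^{1/2}\log W$. By
\eqref{eq:low}, the first and third terms are at most $C\sqrt{RH}$. Since
$\Lambda\le H$, we have $\log W\le(W/\Lambda)\log H$, and hence
\[
 k_2/k_1\le R^{2N+b/2}(W/\Lambda)^{3/2}\log H.
\]
Also $\log(W/\Lambda)\le\log K+V/(K\Lambda)$. As $H=E\Lambda$, we conclude that
\[
 \|F\|_\infty^2\le CRE\log(RK\log H)\,(\Lambda+V/K).
\]
Young's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
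The function $R$ is absolutely continuous. At a given time, take a particle
carrying the maximal density and integrate the second equation of
\eqref{eq:basic} backward along its path. This gives
\begin{equation}\label{eq:R}
 \theta(R)'+R^\gamma\le\|F\|_\infty+e^\gamma\qquad\hbox{a.e.}
\end{equation}
Add $\delta$ times \eqref{eq:E1}. For $\delta$ small, the term $C\delta R^\gamma$
is absorbed, and
\[
 Y'+c(R^\gamma+\Lambda)\le C(\|F\|_\infty+E).
\]
Fix $N$ as in \eqref{eq:E3} and put $K=Y^{2N}$. Since $R\le CY^2$,
\eqref{eq:E3} implies $(\log H)'+cV\le CKE$. Therefore
\[
 (2N+1)Z^{2N}Z'+cK(R^\gamma+\Lambda)+cV\le CK(\|F\|_\infty+E).
\]
Apply \eqref{eq:Fsup} with this $K$ and a small fixed $\eps$. The terms
$K\Lambda$ and $V$ are absorbed, and $\log(RK\log H)\le C\log Z\le C\log X$. Thus
\[
 Z'+c(Y/Z)^{2N}(R^\gamma+\Lambda)\le CX\log X\,E.
\]
If $\theta(R)\ge Z/2$, then $Y\ge Z/2$ and $R=X$. Otherwise
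\[
 Z/2\le e+\delta\log E+(\log H)^{1/(2N+1)}\le C\log H.
\]
Then $\Lambda\ge\sqrt H\ge e^{cZ}$, which dominates every power of $Z$. In both
cases the damping term is at least $cX^\gamma$, by \eqref{eq:XZ}. Now
\eqref{eq:compare} gives \eqref{eq:Z}.
\end{proof}

\section{Proof of Theorem~\ref{thm:strong}}

\subsection{The time-uniform density bound}

\begin{proposition}\label{prop:uniform}
Under \eqref{eq:friction}--\eqref{eq:growth}, a positive solution on $[0,S]$
satisfies \eqref{eq:uniform}, with integrals restricted to $[0,S]$. The constant
depends on the solution only through $M$, $\|\rho_0\|_\infty$ and
$\|u_0\|_{H^1}$.
\end{proposition}
\begin{proof}
Condition \eqref{eq:growth} implies \eqref{eq:weakgrowth}, so
Section~\ref{sec:apriori} applies.

\emph{Step 1: an initial interval.} As long as $t\le1$ and $R\le2R(0)$, we have
$\Gamma\le C$ and hence $\int_0^tE\ds\le C$. Gronwall's inequality in
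\eqref{eq:E2}, and in \eqref{eq:E3} multiplied by $t$, gives
\[
 E+tH+\int_0^t\bigl(H+s\|\dot u\|_{H^1}^2\bigr)\ds\le C.
\]
By \eqref{eq:fluxell}, $\int_0^ts\|F\|_{W^{1,4}}^2\ds\le C$. Together with
\begin{equation}\label{eq:GN}
 \|g\|_\infty\le C\|g\|_2^{1/3}\|g\|_{W^{1,4}}^{2/3},
\end{equation}
this yields $\int_0^t\|F\|_\infty\ds\le Ct^{1/3}$. By \eqref{eq:R}, the level
$2R(0)$ is not reached before a time $t_0>0$ depending only on the listed data.
We may assume $S>t_0$. Then $Z(t_0)+\cN(t_0)\le C$.

\emph{Step 2: a closed inequality.} Let $A=8\gamma b/(\gamma-1)$, $k\ge20A$ and
$U=\max\{Z,\cN^A\}$. We claim that there is $U_0$ such that
\begin{equation}\label{eq:U}
 U'\le CU\log U\,\ell(CU^2)\,\cD\qquad\hbox{a.e. on }\{U\ge U_0\}.
\end{equation}
Almost everywhere, $U'$ is the derivative of the function attaining the maximum.

Suppose $U=Z$. By \eqref{eq:hbounds} and \eqref{eq:XZ},
\[
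 \Gamma\le C\int_\Om\rho^{2\gamma}\dd\le C\cN^{4\gamma}\le CZ^{4\gamma/A}\le CX^{(\gamma-1)/2}.
\]
For large $Z$, the damping in \eqref{eq:Z} absorbs $CX\log X(1+\Gamma)$. Since
$X\le\ell(X)Z$, we obtain \eqref{eq:U}.

Suppose $U=\cN^A$. Then $\theta(R)\le\cN^A$, $R\le C\cN^{2A}$ and
$|\rho|_k\le C\ell(R)\cN$. If $\cD\ge1$, \eqref{eq:U} follows from
\eqref{eq:moment2}.

\emph{Step 3: the case $U=\cN^A$, $\cD\le1$.} Now $\|u\|_{H^1}\le C$, so for
large $\cN$,
\[
 \|\psi\|_\infty\le C\|\rho u\|_{5/2}\le C\|\rho\|_3\le C|\rho|_k^{2/3}\le\cN^{3/4}.
\]
Define $r_0$ by $\theta(r_0)=2\cN^{3/4}$, so that $r_0\ge c\cN^{3/(4b)}$. On
$\{\rho>r_0\}$ we have $\theta/2\le\varphi\le2\theta$, and elsewhere
$\varphi\le3\cN^{3/4}$. Put
\[
 w(r)=r\theta(r)^{k-1}\mathbf 1_{r>r_0},\qquad I=\int_\Om\rho\,w(\rho)\dd.
\]
Since $\cN^k\le C\cN^{3k/4}+C\theta(R)I$, we have
\begin{equation}\label{eq:I}
 I\ge c\cN^{k-A}\ge1,\qquad \int_\Om\rho P\varphi^{k-1}\dd\ge cr_0^{\gamma-1}I.
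\end{equation}
By \eqref{eq:comm}, the set $\{\rho\le r_0\}$ contributes at most
$C\cN^{3k/4}R^2\le CI$ to the last integral in \eqref{eq:moment1}.

For $r\ge1$ let $M(r)=\int_{\{\rho>r\}}\rho\dd$. Split
$\rho=\min\{\rho,r\}+(\rho-r)_+$ in the second argument of $\mathfrak C$, and
apply \eqref{eq:commlow} to both parts. For $0<\eta<1$,
\[
 \int_{\{\rho>r\}}(1+|\cG|)\dd
 \le C_\eta\Bigl(r\,|\{\rho>r\}|^{1-\eta}+\|(\rho-r)_+\|_{1/(1-\eta)}\Bigr)
 \le C_\eta R^\eta M(r)^{1-\eta}.
\]
Integrate with respect to $\mathrm dw(r)$ on $[r_0,R]$. Since
$\int M\,\mathrm dw=I$, H\"older's inequality gives
\[
 \int_\Om w(\rho)(1+|\cG|)\dd\le C_\eta(Rw(R))^\eta I^{1-\eta}
     \le C_\eta\cN^{\eta A(k+3)}I.
\]
Choose $\eta$ with $\eta A(k+3)<3(\gamma-1)/(4b)$. By \eqref{eq:I}, for large
$\cN$ the pressure term in \eqref{eq:moment1} exceeds the last term there.
Hence $\cN'\le C\cD\cN$, and \eqref{eq:U} is proved.

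\emph{Step 4: conclusion.} By \eqref{eq:growth}, the function
$1/(U\log U\,\ell(CU^2))$ is not integrable at infinity. Since
$\int_0^S\cD\dt\le\cE_0$, \eqref{eq:U} bounds $U$ on $[t_0,S]$ independently of
$S$. Thus $R$ and $H$ are bounded there, and \eqref{eq:E3} bounds
$\int_t^{t+1}\|\dot u\|_{H^1}^2\ds$.
\end{proof}

\subsection{Existence and uniqueness}

The passage from a priori bounds to solutions is carried out in
\cite[Section~3]{FJLL}. It uses the smooth coefficients
$\lambda_\eps(r)=\int\chi(z)\lambda(r+\eps(2+z))\,\mathrm dz$, where $\chi$ is a
mollifier supported in $(-1,1)$. We record its outcome.

\begin{proposition}[{\cite[Section~3]{FJLL}}]\label{prop:construct}
Assume \eqref{eq:friction} and \eqref{eq:coefficient}. Suppose that the
conclusion of Proposition~\ref{prop:uniform} holds for $\lambda$ and, uniformly
in $\eps$, for $\lambda_\eps$.
\begin{itemize}
\item[\rm(a)] If $\lambda$ is smooth, $0<\rho_0\in H^2$ on $\overline\Om$, and
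$u_0\in H^2$ satisfies \eqref{eq:slip}, then there is a global positive solution.
\item[\rm(b)] For the data of Theorem~\ref{thm:strong} there is a unique global
solution in the class \eqref{eq:class}. It is a limit of positive solutions with
coefficients $\lambda_\eps$ and data converging in $W^{1,q}\times H^1$.
\end{itemize}
\end{proposition}

In \cite{FJLL} it is assumed that $\alpha\ge0$. In Section~3 of that paper, this
sign enters only through the nonnegativity of the viscous form and its
coercivity up to an $L^2$ or $L^2(\rho\dd)$ term. These properties are used for
the linearized problem, the smoothing of $u_0$ and the uniqueness estimate. Here
they are supplied by \eqref{eq:friction} and Lemma~\ref{lem:korn}; for the
smoothing one may use the semigroup of the form $a_*/\mu$. The growth of
$\theta$ enters only through the a priori bounds, and the acceleration
inequality needed in the continuation argument is \eqref{eq:E3}. The proof
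therefore applies as it stands.

The $\lambda_\eps$ satisfy \eqref{eq:coefficient} uniformly, and their
primitives are bounded below by $c\,\theta$ on $[e,\infty)$. So
Proposition~\ref{prop:uniform} holds for them uniformly.
Proposition~\ref{prop:construct} and lower semicontinuity now give the solution
and \eqref{eq:uniform}. The last assertion of Theorem~\ref{thm:strong} follows
from \eqref{eq:decay}, which is proved in Section~\ref{sec:longtime}.

\section{Proof of Theorems~\ref{thm:energy} and \ref{thm:sharp}}

\subsection{Bounds depending only on the energy}

Let $\beta,\gamma$ be as in Theorem~\ref{thm:energy}. We consider positive
solutions whose coefficient satisfies \eqref{eq:coefficient} and
\begin{equation}\label{eq:power}
 h(r)\asymp\hat h(r):=r^\beta+\eps r\qquad(r\ge1)
\end{equation}
for some $\eps\in[0,1]$. Then $\theta\asymp\hat h$ on $[e,\infty)$. The constants
below are independent of $\eps$, and depend on the solution only through $M$ and
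$\cE_0$. If $\beta<1$, fix any $\nu$ with $(1-\beta)/(\gamma-1)<\nu<1$.

\begin{lemma}\label{lem:damped}
There are an absolutely continuous function $U\ge cZ^{c}$ and a constant
$U_0\ge e$ such that
\begin{equation}\label{eq:damped}
 (\log U)'+cU\le\Psi(U)\,\cD\quad\hbox{a.e. on }\{U\ge U_0\},\qquad
 \Psi(U)=\begin{cases}C,&\beta>1,\\ C\log U,&\beta=1,\\ CU^\nu,&\beta<1.\end{cases}
\end{equation}
If $\beta>1$, then $U\asymp X^{\gamma-\beta}$.
\end{lemma}
\begin{proof}
Let $\beta>1$. Then $Z\asymp X^\beta$ and
$\Gamma\le\|P/h\|_\infty\|P\|_1\le CX^{\gamma-\beta}$. Hence
$X\log X(1+\Gamma)=o(X^\gamma)$. Divide \eqref{eq:Z} by $Z$ and take
$U=Z^{(\gamma-\beta)/\beta}$. Since $X^{1-\beta}\log X$ is bounded,
\eqref{eq:damped} follows.

Let $\beta\le1$, and put
\[
 g(r)=r^\gamma/\hat h(r),\qquad r_1=\hat h^{-1}(Z)\asymp X,\qquad r_2=\hat h^{-1}(\cN).
\]
We have $r\hat h'/\hat h\in[\beta,1]$ and $rg'/g\in[\gamma-1,\gamma-\beta]$. We
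first show that, for a given $\eta>0$ and sufficiently large $k$,
\begin{equation}\label{eq:twofacts}
 \Gamma\le Cg(r_2)^{1+\eta},\qquad
 \int_\Om\rho P\varphi^{k-1}\dd\ge c\,g(r_2)\cN^k\quad\hbox{if $\cN$ is large}.
\end{equation}
Let $\eta'=\eta(\gamma-1)/\gamma$. Where $\rho\le e+r_2^{1+\eta'}$, we have
$P/h\le Cg(r_2)r_2^{\gamma\eta'}\le Cg(r_2)^{1+\eta}$, and $\|P\|_1\le C$.
Elsewhere,
\[
 \theta(\rho)\ge c\cN(\rho/r_2)^\beta\ge c\cN\rho^{\beta\eta'/(1+\eta')}.
\]
If $k\beta\eta'/(1+\eta')\ge2\gamma$, that set contributes at most
$C\cN^{-k}|\theta(\rho)_+|_k^k\le C$ to $\Gamma$. This proves the first bound.

For the second, note that $\varphi\le2|\psi|$ wherever $\varphi>2\theta(\rho)$,
and that $|\psi|_k=o(\cN)$ by Lemma~\ref{lem:moment}. So, for a small fixed $c_0$
and large $\cN$, the set $\{c_0\cN\le\varphi\le2\theta(\rho)\}$ contributes at
least $\cN^k/4$ to $\int\rho\varphi^k\dd$. On this set $\rho\ge cr_2$ and
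$P=g(\rho)\hat h(\rho)\ge c\,g(r_2)\varphi$. This proves \eqref{eq:twofacts}.

Now take
\[
 U=\max\bigl\{r_1^{(\gamma-1)/(1+2\eta)},\,g(r_2)\bigr\}.
\]
Suppose that the first entry is the larger. By \eqref{eq:twofacts},
$X\log X(1+\Gamma)=o(X^\gamma)$. Since $X^\gamma/Z\ge cX^{\gamma-1}\ge cU$,
\eqref{eq:Z} gives, for large $U$,
\[
 (\log Z)'+cU\le CX^{1-\beta}\log X\,\cD.
\]
If the second entry is the larger, we use $|\rho|_k\le CR^{1-\beta}\cN$,
\eqref{eq:moment2} and \eqref{eq:twofacts} to get
\[
 (\log\cN)'+cU\le CX^{1-\beta}\log X\,(1+\cD).
\]
In each case $(\log U)'$ equals the displayed derivative times a factor between
two positive constants. Moreover
$X^{1-\beta}\log X\le CU^{(1-\beta)(1+2\eta)/(\gamma-1)}\log U$. For small $\eta$
this is at most $\Psi(U)=o(U)$, and \eqref{eq:damped} follows.
\end{proof}

\begin{lemma}\label{lem:comedown}
If $\beta>1$, then $U(t)\le C/\sigma(t)$. If $\beta=1$, then
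$U(t)\le C\sigma(t)^{-C}$. If $\beta<1$, there are $\eps_0,\delta_0>0$ such
that, for $0<\delta\le\min\{\delta_0,t\}$,
\begin{equation}\label{eq:epsreg}
 \int_{t-\delta}^t\cD\ds\le\eps_0\delta^\nu\qquad\Longrightarrow\qquad U(t)\le C/\delta.
\end{equation}
\end{lemma}
\begin{proof}
Suppose that $U\ge L\ge U_0$ throughout $[t-\delta,t]$. Then \eqref{eq:damped}
gives $(1/U)'\ge c-\cD\,\Psi(L)/L$, so
\begin{equation}\label{eq:test}
 c\delta\le\frac1L+\frac{\Psi(L)}L\int_{t-\delta}^t\cD\ds.
\end{equation}
For $\beta\ge1$ take $\delta=\sigma(t)$. Since $\int\cD\ds\le\cE_0$,
\eqref{eq:test} fails for $L=C/\delta$ if $\beta>1$, and for $L=C/\delta^2$ if
$\beta=1$, provided $C$ is large. So $U\le L$ at some time in $[t-\delta,t]$. On
$\{U\ge L\}$ we have $(\log U)'\le C\cD$ in the first case and
$(\log\log U)'\le C\cD$ in the second. Integration up to time $t$ gives the
bounds.

For $\beta<1$ take $L=4/(c\delta)$, which exceeds $U_0$ if $\delta_0$ is small.
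Under the hypothesis of \eqref{eq:epsreg}, \eqref{eq:test} fails when $\eps_0$ is
small, so again $U\le L$ at some time. Since $(U^{-\nu})'\ge-C\cD$ on
$\{U\ge L\}$, we get
$U(t)^{-\nu}\ge L^{-\nu}-C\eps_0\delta^\nu\ge L^{-\nu}/2$.
\end{proof}

When $Z$ is bounded on a time interval, \eqref{eq:hodge}, \eqref{eq:low} and
\eqref{eq:E3} bound all the norms in the definition of regularity there. In case
(i), Lemma~\ref{lem:comedown} therefore gives \eqref{eq:late} and
\eqref{eq:rate} for positive solutions. The mollifications of $r^\beta$ satisfy
\eqref{eq:power} uniformly, so these bounds pass to the solutions of
Theorem~\ref{thm:strong}.

\subsection{Approximation and singular times}

Given a finite-energy datum, choose smooth positive densities $\rho_0^j$ of mass
$M$ and velocities $u_0^j\in C_c^\infty(\Om)$ such that
\[
 \rho_0^j\to\rho_0\ \hbox{ in }L^\gamma,\qquad
 (\rho_0^j)^{1/2}u_0^j\to m_0/\sqrt{\rho_0}\ \hbox{ in }L^2,
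\]
where the quotient is zero on $\{\rho_0=0\}$. The coefficients
\[
 \lambda_j(r)=(r+1/j)^\beta+r/j
\]
satisfy \eqref{eq:growth} for each $j$. They satisfy \eqref{eq:coefficient} and
\eqref{eq:power} uniformly in $j$. Let $(\rho_j,u_j)$ be the global positive
solutions given by Proposition~\ref{prop:construct}. Passing to a subsequence,
$\cD_j\dt$ converges vaguely to a finite measure $\mathfrak m$ on $[0,\infty)$.

Let $\cS$ consist of $0$ and of those $t>0$ having no neighborhood on which
$Z_j$ is bounded uniformly for large $j$. This set is closed. In case (i),
$\cS=\{0\}$ by Lemma~\ref{lem:comedown}. In case (ii), \eqref{eq:epsreg} shows
that
\[
 \mathfrak m([t-2\delta,t+\delta])\ge\eps_0\delta^\nu\qquad
 \hbox{for }t\in\cS,\quad t\ge3\delta,\quad\delta\le\delta_0.
\]
A $4\delta$-separated subset of $\cS$ therefore has at most $C\delta^{-\nu}$
points. Thus $\cS$ is compact and has upper box dimension at most $\nu$. Letting
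$\nu\downarrow(1-\beta)/(\gamma-1)$ gives the stated dimension. In particular
$\cS$ has Lebesgue measure zero.

In case (ii), choose $T_*>\delta_0$ with
$\mathfrak m([T_*-\delta_0,\infty))<\eps_0\delta_0^\nu$. Then, in both cases and
for every $T$,
\begin{equation}\label{eq:lateZ}
 Z_j\le C\ \hbox{ on }[T_*,T]\ \hbox{ for large }j,\qquad C\hbox{ independent of }T.
\end{equation}

\subsection{Passage to the limit}\label{sec:limit}

Fix $T$. Since $\max\{1,\beta\}<\gamma$, the integrals $\int h_j\dd$ are bounded.
Hence $\lambda_j(\rho_j)d_j$ and $F_j$ are bounded in $L^2(0,T;L^1)$. Along a
subsequence, $u_j\rightharpoonup u$ in $L^2_tH^1$. The equations show that
$\rho_j$ and $\rho_ju_j$ converge weakly in $L^\gamma$ and
$L^{2\gamma/(\gamma+1)}$, uniformly in time. These spaces embed compactly in
$(H^1)^*$, so the limits of $\rho_ju_j$ and $\rho_ju_j\otimes u_j$ are $\rho u$
and $\rho u\otimes u$.

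Off $\cS$, locally in time, the $\rho_j$ are bounded and $F_j\rightharpoonup F$
in $L^2_tH^1$. For now $F$ denotes this weak limit. Since $|\cS|=0$, it is
defined almost everywhere, and $F\in L^1((0,T)\times\Om)$. In the rest of this
subsection, $h$ and $\theta$ refer to $\lambda(r)=r^\beta$.

\begin{lemma}\label{lem:compact}
The densities $\rho_j$ converge to $\rho$ in $L^1((0,T)\times\Om)$.
\end{lemma}
\begin{proof}
Let $\pi=\pi_{t,x}$ be the Young measure of $\rho_j$, and let a bar denote a weak
limit. Suppose that $g$ and $rg'$ are bounded and continuous. The renormalized
equation makes $g(\rho_j)$ compact in $C_t(H^1)^*$, and so
\begin{equation}\label{eq:renorm}
 \partial_t\overline g+\diver(\overline g\,u)=\overline{(g-\rho g')d},\qquad
 \overline g|_{t=0}=g(\rho_0).
\end{equation}
The same compactness identifies the product of $F_j$ with any continuous
function of $\rho_j$, locally off $\cS$. As $d_j=(F_j+\rho_j^\gamma)/h_j$, every
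bounded continuous $g$ satisfies
\begin{equation}\label{eq:identify}
 \overline{g(\rho)d}=\int g(r)\,d_r\,\mathrm d\pi(r)\quad\hbox{a.e.},\qquad
 d_r:=\frac{F+r^\gamma}{h(r)}.
\end{equation}
Equations \eqref{eq:renorm} have bounded solutions and right-hand sides in $L^2$
on all of $(0,T)\times\Om$, and they hold up to the boundary. Extend the unknowns
by zero outside $\Om$, and $u$ by an $H^1$ extension. The DiPerna--Lions
lemma~\cite{DL} then justifies the chain rule for smooth functions of finitely
many $\overline g$, including across $\cS$ and at $t=0$.

Take a smooth nonincreasing $\chi$ equal to $1$ on $[0,1]$ and to $0$ on
$[2,\infty)$. For $m\in\mathbb N$ put
\[
 \chi_m(r)=\chi(r/m),\qquad \mathrm d\pi_m=r\chi_m(r)\,\mathrm d\pi,\qquad
 \mathfrak e_m=\overline{\rho^2|\chi_m'(\rho)||d|}.
\]
Since $\int_0^T\!\int h_jd_j^2\le C_T$ and $\gamma>2-\beta$ in both cases,
\begin{equation}\label{eq:em}
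 \|\mathfrak e_m\|_{L^1_{t,x}}
 \le C_T\sup_j\Bigl(\iint_{\{\rho_j\ge m\}}\rho_j^{2-\beta}\Bigr)^{1/2}
 \le C_Tm^{(2-\beta-\gamma)/2}\longrightarrow0.
\end{equation}

\emph{Step 1: no oscillation between positive values.} For $\xi\in\mathbb R$ let
$w_\xi=\int e^{i\xi\theta(r)}\,\mathrm d\pi_m$. By \eqref{eq:renorm} and
\eqref{eq:identify},
\[
 \Bigl|\partial_tw_\xi+\diver(w_\xi u)+i\xi Fw_\xi
     +i\xi\int r^\gamma e^{i\xi\theta(r)}\,\mathrm d\pi_m\Bigr|\le\mathfrak e_m.
\]
Apply the chain rule to $w_0-|w_\xi|^2/(w_0+\eps)$ and let $\eps\to0$, using
$|w_\xi|\le w_0$. The term containing $F$ only rotates $w_\xi$ and drops out.
With $\varsigma=\theta(r)-\theta(r')$, we obtain
\[
 \frac{\mathrm d}{\mathrm dt}\int_\Om\Bigl(w_0-\frac{|w_\xi|^2}{w_0}\Bigr)\dd
 \le\int_\Om\Bigl(4\mathfrak e_m-\frac1{w_0}\iint(r^\gamma-r'^\gamma)\,
      \xi\sin(\xi\varsigma)\,\mathrm d\pi_m(r)\,\mathrm d\pi_m(r')\Bigr)\dd,
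\]
where quotients vanish on $\{w_0=0\}$. The integral on the left is zero at $t=0$.
Average in $\xi$ against the standard Gaussian. The mean of
$\xi\sin(\xi\varsigma)$ is $\varsigma e^{-\varsigma^2/2}$, which has the sign of
$r^\gamma-r'^\gamma$. Therefore
\[
 \int_0^T\!\!\int_\Om\frac1{w_0}\iint\bigl(1-e^{-\varsigma^2/2}\bigr)
    \,\mathrm d\pi_m\,\mathrm d\pi_m\dd\dt\le4T\|\mathfrak e_m\|_{L^1_{t,x}}.
\]
Let $m\to\infty$ and use \eqref{eq:em} and Fatou's lemma. It follows that
$\pi=(1-p)\delta_0+p\,\delta_r$ almost everywhere, with $p=p(t,x)\in[0,1]$ and
$r=r(t,x)>0$.

\emph{Step 2: no mixing with vacuum.} Let $\Theta(r)=r/(1+r)$ and
\[
 \zeta=\overline{\Theta^2}-\overline\Theta^{\,2}=p(1-p)\Theta(r)^2.
\]
By \eqref{eq:identify}, $\diver u=pd_r+(1-p)d_0$. If $g(0)=0$, then
\eqref{eq:renorm} becomes
\[
 \Dt\overline g=p(1-p)g(r)(d_r-d_0)-p\,rg'(r)\,d_r.
\]
Taking $g=\Theta$ and $g=\Theta^2$, we find
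\[
 \Dt\zeta=\bigl[(1-2p)(d_r-d_0)-2(1-\Theta(r))d_r\bigr]\zeta,\qquad\zeta|_{t=0}=0.
\]
Since $w_0=p\,r\chi_m(r)$ vanishes for $r\ge2m$, we have
$w_0(|d_r|+|d_0|)\le C_m(1+|F|)$. Hence, for $\eps>0$ and almost every $t$,
\[
 \int_\Om w_0\log\Bigl(1+\frac\zeta\eps\Bigr)\dd
 \le C_m\|1+|F|\|_{L^1_{t,x}}+\log\Bigl(1+\frac1\eps\Bigr)\|\mathfrak e_m\|_{L^1_{t,x}}.
\]
Divide by $\log(1/\eps)$, let $\eps\to0$, and then let $m\to\infty$. This gives
$\int_{\{\zeta>0\}}\rho\dd=0$. But $\zeta>0$ implies $\rho=pr>0$. So $\zeta=0$ and
$\pi$ is a Dirac mass almost everywhere, which proves the lemma.
\end{proof}

On compact sets of times disjoint from $\cS$, the lemma identifies the limits of
$P_j$ and $\lambda_j(\rho_j)d_j$ as $P$ and $\lambda(\rho)d$. These sequences are
bounded in $L^2_tL^1$ and $|\cS|=0$, so small neighborhoods of $\cS$ contribute
uniformly little. The weak formulation follows. The renormalized equation is
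\eqref{eq:renorm}, and the energy inequality holds by lower semicontinuity.

Locally off $\cS$, $\partial_tu_j=\dot u_j-u_j\cdot\nabla u_j$ is bounded in
$L^2_tL^2$ and $u_j$ is bounded in $L^\infty_tW^{1,4}$. Thus $u_j\to u$ uniformly
and $\dot u_j\rightharpoonup\dot u$. Regularity off $\cS$, \eqref{eq:late} and
\eqref{eq:rate} now follow from Lemma~\ref{lem:comedown}, \eqref{eq:lateZ} and
lower semicontinuity. A diagonal argument in $T$ completes the proof of
Theorem~\ref{thm:energy}.

\subsection{Optimality}

We prove Theorem~\ref{thm:sharp}. Fix $K>\bar\rho$ and $x_0\in\Om$. Choose smooth
densities $0<\rho_0^j\le K$ of mass $M$ with $\rho_0^j(x_0)=K$ and
$\rho_0^j\to\bar\rho$ in $L^2$, and let $u_0^j=0$. Their energies are below
$\cE_0$ for large $j$. The corresponding strong solutions satisfy
\eqref{eq:uniform} uniformly in $j$. For bounded densities, the relative energy
\begin{equation}\label{eq:relative}
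 \mathcal H=\cE-\frac{|\Om|\bar\rho^\gamma}{\gamma-1}
   \asymp\|\sqrt\rho\,u\|_2^2+\|\rho-\bar\rho\|_2^2
\end{equation}
satisfies $\mathcal H'=-\cD$. Since $\mathcal H_j(0)\to0$, \eqref{eq:korn} shows
that $G_j=F_j+\bar\rho^\gamma$ tends to zero in $L^2((0,t)\times\Om)$. It is
bounded in $L^\infty_tL^2$, and $\sqrt\sigma\,G_j$ is bounded in $L^2_tW^{1,4}$ by
\eqref{eq:fluxell}. By \eqref{eq:GN},
\[
 \int_0^t\|G_j\|_\infty\ds\le C\Bigl(\int_0^t\sigma\|G_j\|_{W^{1,4}}^2\ds\Bigr)^{1/3}
   \Bigl(\int_0^t\sigma^{-1/2}\|G_j\|_2^{1/2}\ds\Bigr)^{2/3}\longrightarrow0.
\]
Let $r_j$ be the density on the particle path from $x_0$. Let $r_K$ solve
$\theta(r_K)'+r_K^\gamma=0$ with $r_K(0)=K$. By \eqref{eq:basic},
\[
 \frac{\mathrm d}{\mathrm dt}\bigl(\theta(r_K)-\theta(r_j)\bigr)_+\le\|G_j\|_\infty,
\]
so $\liminf_j\|\rho_j(t)\|_\infty\ge r_K(t)$. Finally,
\[
 t=\int_{r_K(t)}^K\frac{h(r)}{r^{\gamma+1}}\,\mathrm dr
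   \ge\int_{r_K(t)}^Kr^{\beta-\gamma-1}\,\mathrm dr.
\]
Letting $K\to\infty$ proves both assertions.

\section{Large-time behavior}\label{sec:longtime}

\subsection{Exponential decay}

Let $a_*$ be definite, so that $\|u\|_{H^1}^2\le C\cD$. By
Proposition~\ref{prop:uniform} and \eqref{eq:lateZ}, it suffices to prove
\eqref{eq:decay} for a positive solution with $R+H\le C$ on $[T_*,T]$, with
constants independent of $T$. The estimate then passes to the limit.

The first step is the standard one, as in \cite[Section~2.6]{FJLL}. Solve
$\Delta\phi=\rho-\bar\rho$ with $\partial_n\phi=0$, and put
$\mathcal K=\int\rho u\cdot\nabla\phi\dd$. Then $|\mathcal K|\le C\mathcal H$ and
$\|\nabla\phi_t\|_2\le\|\rho u\|_2$. Testing the momentum equation by
$\nabla\phi$ gives
\[
\begin{aligned}
 \mathcal K'&=\int_\Om\bigl((P-\bar\rho^\gamma)(\rho-\bar\rho)
     +\rho u\cdot\nabla\phi_t+\rho u\otimes u:D^2\phi\bigr)\dd-a_\rho(u,\nabla\phi)\\
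 &\ge c\|\rho-\bar\rho\|_2^2-C\cD.
\end{aligned}
\]
For small $\eps$, $\mathcal H-\eps\mathcal K\asymp\mathcal H$ and
$(\mathcal H-\eps\mathcal K)'\le-c\mathcal H$. So $\mathcal H$ decays
exponentially. Since $y$ and $\cD$ are bounded,
\[
 \cD=\int_\Om\bigl((P-\bar\rho^\gamma)d-\rho\dot u\cdot u\bigr)\dd\le C\sqrt{\mathcal H}.
\]
The density is bounded, and $u$ is bounded in every $W^{1,p}$, $p<\infty$.
Interpolation gives the decay of $\|\rho-\bar\rho\|_p+\|u\|_{W^{1,p}}$. Now
\eqref{eq:z} and Lemma~\ref{lem:korn} imply
\[
 z'+cz+c\|v\|_{H^1}^2\le C\|u\|_{W^{1,4}}^2.
\]
Together with $\|u^\sharp\|_{H^1}\le C\|u\|_{W^{1,4}}^2$, this proves
\eqref{eq:decay}.

\subsection{Rigid rotations}

Let $f\equiv0$ and let $\Om$ be a disc or an annulus centered at the origin. The
test field $x^\perp$ shows that $L_0=\int\rho u\cdot x^\perp\dd$ is conserved.
For $t_j\to\infty$, consider $(\rho^j,u^j)=(\rho,u)(t_j+\cdot)$ on $[0,1]$. By
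\eqref{eq:uniform}, along a subsequence, $u^j$ converges uniformly and $\rho^j$
converges in $C_t(H^1)^*$ to some $\tilde\rho$. Since $\int_0^\infty\cD\dt<\infty$,
we have $D(u^j)\to0$ in $L^2$. The limit velocity is therefore
$\varpi(t)x^\perp$, and $P^j+F^j\to0$ in $L^2$. As $F^j$ is bounded in
$L^2_tH^1$, it follows that $\overline{P\rho}=\overline P\,\tilde\rho$. Strict
monotonicity of the pressure gives $\rho^j\to\tilde\rho$ strongly in $L^2$.

The limit continuity equation conserves $\int\tilde\rho|x|^2\dd$. Hence
$\varpi=L_0/\int\tilde\rho|x|^2\dd$ is constant, and the limit momentum equation
is $\nabla\tilde\rho^\gamma=\tilde\rho\,\varpi^2x$. Thus $\tilde\rho$ is
continuous, radial and nondecreasing in $|x|$, and it has the form given in
Theorem~\ref{thm:longtime}. That formula is the Euler--Lagrange condition for the
strictly convex functional
\[
 \varrho\longmapsto\frac{L_0^2}{2\int_\Om\varrho|x|^2\dd}
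     +\int_\Om\frac{\varrho^\gamma}{\gamma-1}\dd
\]
on nonnegative densities of mass $M$. So $\tilde\rho$ is its unique minimizer
$\rho_\infty$, and the limit does not depend on time or on the sequence.

Consequently $u(t_j)\to\varpi x^\perp$ uniformly and
$\rho(t_j)\rightharpoonup\rho_\infty$. The identity
$(\|\rho\|_2^2)'=-\int\rho^2d\dd$ shows that $\|\rho^j\|_2$ is equicontinuous in
time. Hence $\|\rho(t_j)\|_2\to\|\rho_\infty\|_2$, and the convergence is strong
in $L^2$. The density bound extends it to every $L^p$, $p<\infty$. This proves
Theorem~\ref{thm:longtime}.

\begin{thebibliography}{99}
\small
\bibitem{BW} H.~Brezis and S.~Wainger, A note on limiting cases of Sobolev
embeddings and convolution inequalities, \emph{Comm. Partial Differential
Equations} 5 (1980), 773--789.
\bibitem{CD} G.~Crippa and C.~De Lellis, Estimates and regularity results for the
DiPerna--Lions flow, \emph{J. Reine Angew. Math.} 616 (2008), 15--46.
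\bibitem{De} B.~Desjardins, Regularity of weak solutions of the compressible
isentropic Navier--Stokes equations, \emph{Comm. Partial Differential Equations}
22 (1997), 977--1008.
\bibitem{DL} R.~J.~DiPerna and P.-L.~Lions, Ordinary differential equations,
transport theory and Sobolev spaces, \emph{Invent. Math.} 98 (1989), 511--547.
\bibitem{FHL} J.~Fan, X.~Huang, and M.~Lei, Global strong solvability of the
two-dimensional compressible Navier--Stokes equations for large initial data,
arXiv:2611.29893.
\bibitem{FJLL} X.~Fan, S.~Jiang, J.~Li, and B.~L\"u, Global dynamics of large
smooth solutions to the two-dimensional compressible Navier--Stokes system with
Navier-slip boundary conditions, arXiv:2611.20264.
\bibitem{FLL} X.~Fan, J.~Li, and J.~Li, Global existence of strong and weak
solutions to 2D compressible Navier--Stokes system in bounded domains with large
data and vacuum, \emph{Arch. Ration. Mech. Anal.} 245 (2022), 239--278.
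\bibitem{Ho} D.~Hoff, Global solutions of the Navier--Stokes equations for
multidimensional compressible flow with discontinuous initial data,
\emph{J. Differential Equations} 120 (1995), 215--254.
\bibitem{HL} X.~Huang and J.~Li, Existence and blowup behavior of global strong
solutions to the two-dimensional barotropic compressible Navier--Stokes system
with vacuum and large initial data, \emph{J. Math. Pures Appl.} 106 (2016),
123--154.
\bibitem{LS} Q.~Lei and X.~Song, Global strong solutions to the Cauchy problem of
the two-dimensional full compressible Navier--Stokes equations with degenerate
heat conductivity and large initial data, arXiv:2611.37646.
\bibitem{Le} J.~Leray, Sur le mouvement d'un liquide visqueux emplissant
l'espace, \emph{Acta Math.} 63 (1934), 193--248.
\bibitem{LLY} Q.~Li, Z.~Liang, and Z.~Ye, Global large-data strong solutions to
the 2D barotropic compressible Navier--Stokes equations with linear bulk
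viscosity, arXiv:2611.29247.
\bibitem{LY} S.~Li and J.~Yang, On global existence and large-time behaviour of
weak solutions to the compressible barotropic Navier--Stokes equations on
$\mathbb T^2$ with density-dependent bulk viscosity: beyond the
Va\u{\i}gant--Kazhikhov regime, arXiv:2412.01226.
\bibitem{Li} P.-L.~Lions, \emph{Mathematical Topics in Fluid Mechanics, Vol.~2:
Compressible Models}, Oxford University Press, 1998.
\bibitem{Pe} M.~Perepelitsa, On the global existence of weak solutions for the
Navier--Stokes equations of compressible fluid flows, \emph{SIAM J. Math. Anal.}
38 (2006), 1126--1153.
\bibitem{VK} V.~A.~Vaigant and A.~V.~Kazhikhov, On existence of global solutions
to the two-dimensional Navier--Stokes equations for a compressible viscous fluid,
\emph{Siberian Math. J.} 36 (1995), 1108--1141.
\end{thebibliography}

\end{document}
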